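\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\CHT}{\mathsf{CH}(\T)}
\newcommand{\Fin}{\mathsf{Fin}(\T)}
\newcommand{\op}{\mathsf{op}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\supp}{supp}

\title[Barr-coexactness for compact Hausdorff structures]{Barr-coexactness for compact Hausdorff structures is decided by the finite ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
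\keywords{Compact Hausdorff structure, Horn theory, Stone-type duality, exact category, infinitary variety, J\'onsson's lemma, Tietze extension theorem}
\subjclass{18E08, 18C05, 08B10, 03C05, 54C20, 54D30}

\begin{document}

\begin{abstract}
A \emph{compact Hausdorff model} of a relational Horn theory is a model with a compact Hausdorff topology in which the relations are closed. Once relations may take real values, this notion covers compact ordered spaces, metric compact Hausdorff spaces, and their analogues of higher arity.

For every such theory in a finite signature, we prove that the category of compact Hausdorff models is Barr-coexact with surjective epimorphisms if and only if the category of finite models is. For ordinary Horn theories with finitely many axioms, this property is decidable. We also prove a Tietze extension theorem for relations of any arity, which shows that many of these categories are dual to infinitary varieties. Here, however, the finite models do not decide the matter: we give a theory of graphs whose finite models have an injective cogenerator, and whose compact Hausdorff models form a Barr-coexact category that is dual to no variety.
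\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A number of categories of compact spaces become categories of algebras when their arrows are reversed. For Boolean spaces and Priestley spaces this is the content of \cite{Sto36,Pri70}. It remains true beyond dimension zero if operations of countable arity are admitted: see \cite{Dus69} for the category $\CH$ of compact Hausdorff spaces, and \cite{HNN18,Abb19,AR20} for the compact ordered spaces of Nachbin \cite{Nac65}. Abbadini and Hofmann took this programme to compact Hausdorff spaces with a lower semicontinuous separated Lawvere metric \cite{Law73,HR18}. They showed in \cite{AH25} that these form a Barr-coexact category. Adapting an extension theorem of Matou\v{s}kov\'a \cite{Mat00}, they have recently proved that its dual is a variety \cite{AH26}.

Each of these results concerns one kind of structure and has a proof made for that structure. In this paper we ask which kinds of structure behave in this way. We consider an arbitrary universal Horn theory $\T$ in a finite relational signature. Relations may take values in $[0,\infty]$, in which case we require the consequences of finitely many facts to depend lower semicontinuously on those facts (Definition~\ref{d:theory}). We write $\CHT$ for the category of compact Hausdorff models of $\T$, and $\Fin$ for that of finite models.

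Recall that a category is \emph{Barr-exact} if it is regular and all its equivalence relations are kernel pairs, and \emph{Barr-coexact} if its dual is Barr-exact. A complete and cocomplete category is equivalent to a possibly infinitary variety precisely when it is Barr-exact and has a regular projective regular generator \cite[Theorem~4.4.5]{Bor94}. The question thus has two parts: coexactness, and the existence of injective objects. In all the categories above the epimorphisms are surjective, and in this setting our main result, Theorem~\ref{t:main}, settles the first part:
\begin{quote}
\emph{$\CHT$ is Barr-coexact with surjective epimorphisms if and only if $\Fin$ is.}
\end{quote}
In fact, equivalence corelations need only be tested on models with one point. For ordinary Horn theories with finitely many axioms we obtain a decision procedure (Theorem~\ref{t:decide}). The transfer is not a formality. It fails for the category of all models without topology, and it fails if the condition on epimorphisms is omitted (Examples~\ref{e:posets} and~\ref{e:epis}). Starting from the hypothesis on finite models, we prove that
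\begin{itemize}
\item when two models are glued, each value of the result is determined by a bounded number of points (Section~\ref{s:gluing});
\item the embeddings of compact Hausdorff models are the regular monomorphisms, and pushouts preserve them (Section~\ref{s:regular});
\item equivalence corelations form a distributive lattice, and can therefore be recovered from the points of the space (Section~\ref{s:exact}).
\end{itemize}

Section~\ref{s:variety} treats the second part. We prove that a model defined by graded subadditive inequalities is injective in $\CHT$ as soon as it is injective for finite models (Theorem~\ref{t:tietze}). The extension theorems of Tietze, Nachbin and Matou\v{s}kov\'a, for compact spaces, are instances with a single real coordinate; see also \cite{BY13}. This yields a sufficient condition, again tested on finite models, for $\CHT^\op$ to be a variety. In Section~\ref{s:cases} we deduce the variety theorems of \cite{Dus69,Abb19,AH26}, together with new ones for closed relations of any arity and for the diversities of \cite{BT12} truncated at any arity. We do not have a necessary and sufficient condition for being a variety. Theorem~\ref{t:graphs} shows that enough injectives among the finite models do not suffice.

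The method comes from universal algebra. Section~\ref{s:exact} is a topological version of J\'onsson's lemma \cite{Jon67}. It uses the relational form of near-unanimity due to Baker and Pixley \cite{BP75}, and adapts Mitschke's theorem that near-unanimity implies congruence distributivity \cite{Mit78}. In arity two these ideas were brought to categories, and to duals of categories of relational structures, by Hoefnagel \cite{Hoe19,Hoe20}; see also \cite{HoR24}. Near-unanimity is likewise central to zero-dimensional dualities that start from a dualising algebra, as in \cite{AP25}. Our main theorem assumes no dualising object.

\section{Compact Hausdorff models}

We fix a finite set $\Sigma$ of symbols. Each $R\in\Sigma$ has an arity, which is a positive integer, and a closed set of values $V_R$ with $\{0,\infty\}\subseteq V_R\subseteq[0,\infty]$. If $V_R=\{0,\infty\}$, we regard $R$ as an ordinary relation, which \emph{holds} where its value is $0$. We assume that $\Sigma$ contains an ordinary binary relation $\approx$, which stands for equality. Throughout, $r\geq2$ is the largest arity in $\Sigma$, and ``lsc'' means lower semicontinuous.

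An \emph{atom} over a set $X$ is an expression $\alpha=R(x_1,\dots,x_k)$ with $R\in\Sigma$ of arity $k$ and $x_i\in X$. Its \emph{support} is $\supp\alpha=\{x_1,\dots,x_k\}$. We write $N(m)$ for the number of atoms over a set with $m$ elements. A \emph{structure} $\sigma$ on $X$ assigns to each atom $R(\bar x)$ a value in $V_R$. Structures are ordered pointwise, so smaller structures satisfy more relations. A map $f\colon X\to Y$ pulls a structure $\tau$ on $Y$ back to the structure $f^*\tau(\alpha)=\tau(f\alpha)$ on $X$. For an inclusion we write $\tau|_X$.

\begin{definition}[Theory]\label{d:theory}
A \emph{theory} $\T$ is a class of structures, called \emph{pre-models}, with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item Pre-models are closed under pullback and under arbitrary pointwise suprema. In particular, there is a largest pre-model $\cl\sigma$ below any structure $\sigma$, called its \emph{closure}.
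\item A structure is a pre-model if its restrictions to finite sets are.
\item In a pre-model, $\approx$ is an equivalence relation, and $R(\bar x)$ and $R(\bar y)$ have the same value whenever $x_i\approx y_i$ for all $i$.
\item For each atom $\alpha$ over a finite set $X$, the function $\sigma\mapsto\cl\sigma(\alpha)$ is lsc on the space of structures on $X$, with the product topology.
\end{enumerate}
A \emph{model} is a set $X$ with a pre-model $\sigma_X$ in which $\approx$ is equality.
\end{definition}

Closure is monotone, so (T4) has two consequences on a finite set: closure preserves directed suprema, and if the values of $\sigma$ are lsc functions of a parameter, then so are those of $\cl\sigma$.

\begin{example}
Suppose that all symbols are ordinary relations. Any set of universal Horn sentences $\alpha_1\wedge\dots\wedge\alpha_m\Rightarrow\alpha$, where $m\geq0$ and equations are allowed on both sides, defines a theory: read equality as $\approx$ and add (T3). Condition (T4) is automatic. See \cite{FMS21} for categories of this kind.

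Lawvere metrics form a theory with one further symbol $d$, where $V_d=[0,\infty]$. The axioms are $d(x,x)=0$, the triangle inequality, and $x\approx y\Leftrightarrow d(x,y)=d(y,x)=0$. Closure is computed by shortest paths, which gives (T4).
\end{example}

\begin{definition}[Compact Hausdorff model]
A structure $\sigma$ on a space is \emph{lsc} if each function $\bar x\mapsto\sigma(R(\bar x))$ is lsc. The objects of $\CHT$ are the models $X$ with a compact Hausdorff topology for which $\sigma_X$ is lsc. Its morphisms are the continuous maps $f\colon X\to Y$ with $f^*\sigma_Y\leq\sigma_X$. If equality holds, $f$ is an \emph{embedding}. We denote by $\Fin$ the full subcategory of finite models.
\end{definition}

Because of the symbol $\approx$, embeddings are injective. Limits in $\CHT$ are formed in $\CH$ and carry the supremum of the pulled back structures. In particular, equalisers are embeddings. Every morphism is a surjection followed by an embedding.

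Following the use of kernel metrics in \cite[Section~3]{AH25}, we encode quotients internally. Let $\gamma$ be an lsc pre-model on a compact Hausdorff space $Y$. Its relation $\approx$ is closed, so the quotient $Y/\gamma$ of $Y$ by $\approx$ is compact Hausdorff. By (T3), $\gamma$ descends to $Y/\gamma$. The result is a model, being a pullback of $\gamma$ along a section, and it is lsc because its sublevel sets are images of compact sets. Hence the surjective morphisms $f\colon X\to Z$ out of $X\in\CHT$ correspond, up to isomorphism, to the lsc pre-models $f^*\sigma_Z\leq\sigma_X$.

\begin{remark}\label{r:colimits}
Let $\sigma$ be any structure on a compact Hausdorff space $Y$, and let $\gamma$ be the supremum of the lsc pre-models below $\sigma$. Then $Y\to Y/\gamma$ is universal among the continuous maps $g\colon Y\to Z$ with $Z\in\CHT$ and $g^*\sigma_Z\leq\sigma$. It follows that $\CHT$ is cocomplete, and that $\Fin$ is closed in it under finite limits and finite colimits. In general $\gamma$ may be much smaller than $\cl\sigma$, but the two agree if $\cl\sigma$ is lsc.
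\end{remark}

We shall use the following standard consequence of compactness several times.

\begin{lemma}\label{l:min}
Let $K$ be a non-empty compact space and $Z$ a space. If $\varphi\colon Z\times K\to[0,\infty]$ is lsc, then $\min_{y\in K}\varphi(z,y)$ exists and is lsc in $z$. This minimum commutes with directed suprema of lsc functions $\varphi$.
\end{lemma}

A \emph{corelation} on $X$ is a binary relation on $X$ in the dual category, that is, an epimorphism out of $X+X$. Reflexive corelations and equivalence corelations are defined accordingly. Our criterion consists of three conditions on $\Fin$.
\begin{enumerate}
\item[(A)] The pushout of an embedding along any morphism is an embedding.
\item[(E)] Every embedding is an equaliser.
\item[(P)] On a model $X$ with one point, the only equivalence corelations are the codiagonal $X+X\to X$ and the identity of $X+X$.
\end{enumerate}

\section{Gluings and bounded witnesses}\label{s:gluing}

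In this section we assume (A). The closure of a structure may require derivations of unbounded length, and so need not preserve semicontinuity. Our aim is to isolate a class of structures for which this does not happen.

For structures $\sigma$ on $Y$ and $\tau$ on $Z$, let $\sigma\wedge\tau$ be the structure on $Y\cup Z$ obtained by extending both by $\infty$ and taking the pointwise minimum. We first restate (A) as an interpolation property. Such restatements of amalgamation are familiar; compare \cite[Lemma~5.1]{Ryd21}.

\begin{lemma}[Cut]\label{l:cut}
If $\sigma$ and $\tau$ are structures on finite sets $Y$ and $Z$, then
\[
\cl{\sigma\wedge\tau}\,|_Z=\cl{\cl\sigma|_{Y\cap Z}\wedge\tau}.
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the right-hand side. The left-hand side is a pre-model below $\cl\sigma|_{Y\cap Z}\wedge\tau$, hence below $\kappa$. Conversely, the image of $Y\cap Z$ in $Y/\cl\sigma$ is a submodel with a morphism to $Z/\kappa$. Pull the structure of the pushout back to $Y\cup Z$. This gives a pre-model below $\sigma\wedge\tau$, which restricts to $\kappa$ on $Z$ by (A).
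\end{proof}

Say that a structure $\sigma$ on $Y$ is \emph{atomwise conservative} over $Z\subseteq Y$ if $\sigma|_Z$ is a pre-model and, for every atom $\beta$ over $Y$, there is a pre-model $\kappa$ on $\supp\beta$ with $\kappa(\beta)\leq\sigma(\beta)$ and $\kappa\geq\sigma$ on $Z\cap\supp\beta$. Thus no single value of $\sigma$ has new consequences on $Z$.

\begin{lemma}[Elimination]\label{l:elim}
Let $\sigma$ be a structure on a finite set $Y$ which is atomwise conservative over $Z$. Let $F\subseteq Z$ and $Y'=F\cup(Y\setminus Z)$. Then $\cl\sigma|_{Y'}$ is the closure of the structure $\sigma'$ on $Y'$ given by
\[
\sigma'(\alpha)=\min\bigl\{\cl{\sigma|_G}(\alpha)\bigm|\supp\alpha\subseteq G\subseteq Y,\ |G|\leq r^2\bigr\}.
\]
\end{lemma}

\begin{proof}
Clearly $\cl\sigma|_{Y'}\leq\sigma'$, so $\cl\sigma|_{Y'}\leq\cl{\sigma'}$. For the converse we separate the atoms from each other. For every atom $\beta$ with $\supp\beta\not\subseteq Z$, take a fresh copy $W_\beta$ of $\supp\beta\setminus Z$, and let $\beta'$ be $\beta$ with its points outside $Z$ replaced by these copies. Let $W$ be the disjoint union of the $W_\beta$. Let $\pi\colon Y\cup W\to Y$ fix $Y$ and send copies to originals.

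Define $\tau$ on $Z\cup W$ by $\tau|_Z=\sigma|_Z$ and $\tau(\beta')=\sigma(\beta)$. Define $e$ on $Y'\cup W$ by $e(w\approx\pi w)=0$ for $w\in W$. All other values of $\tau$ and $e$ are $\infty$. By (T3), the closure of $\tau\wedge e$ is $\pi^*\cl\sigma$. Hence Lemma~\ref{l:cut} gives
\begin{equation}\label{eq:elim}
\cl\sigma|_{Y'}=\cl{\cl\tau|_{F\cup W}\wedge e}\,\big|_{Y'}.
\end{equation}

We claim that $\cl\tau(\delta)\geq\sigma'(\pi\delta)$ for every atom $\delta$ over $F\cup W$. Let $H$ be the union of $\supp\delta$ and of those $\supp\beta'$ for which $W_\beta$ meets $\supp\delta$. Each entry of $\delta$ contributes at most $r$ points, so $|H|\leq r^2$. By Lemma~\ref{l:cut} and atomwise conservativity, the remaining sets $W_\beta$ can be deleted one at a time without changing the closure on what is left. Since $\sigma|_Z$ is a pre-model, Lemma~\ref{l:cut} then allows us to delete $Z\setminus H$ too. Thus $\cl\tau(\delta)=\cl{\tau|_H}(\delta)$. With $G=\pi H$, the pullback of $\cl{\sigma|_G}$ to $H$ lies below $\tau|_H$. Therefore $\cl\tau(\delta)\geq\cl{\sigma|_G}(\pi\delta)\geq\sigma'(\pi\delta)$, as claimed.

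By the claim, the pullback of $\cl{\sigma'}$ to $Y'\cup W$ lies below $\cl\tau|_{F\cup W}\wedge e$. Now \eqref{eq:elim} gives $\cl{\sigma'}\leq\cl\sigma|_{Y'}$.
\end{proof}

\begin{definition}[Gluing]
A structure $\sigma$ on a disjoint union $Y=Y_0\sqcup Y_1$ is a \emph{gluing} if it is atomwise conservative over $Y_0$ and, for every finite $G\subseteq Y$, the closure $\cl{\sigma|_G}$ agrees with $\sigma$ on $G\cap Y_1$.
\end{definition}

Restrictions of gluings are gluings. By monotonicity of closure, so are directed suprema of gluings on the same $Y_0\sqcup Y_1$. We set
\[
n_\Sigma=r^2N(r)N(r^2).
\]

\begin{lemma}[Bounded witnesses]\label{l:witness}
Let $\sigma$ be a gluing on a finite set $Y$, and let $\alpha$ be an atom over $Y$. There is a set $G$ with $\supp\alpha\subseteq G\subseteq Y$ and $|G|\leq n_\Sigma$ such that $\cl\sigma(\alpha)=\cl{\sigma|_G}(\alpha)$.
\end{lemma}

\begin{proof}
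Let $F=\supp\alpha$. Apply Lemma~\ref{l:elim} to $F\cap Y_0\subseteq Y_0$. We obtain $\sigma'$ on $Y'=F\cup Y_1$ with closure $\cl\sigma|_{Y'}$. We have $\cl\sigma\leq\sigma'\leq\sigma$ on $Y'$ and $\cl\sigma=\sigma$ on $Y_1$. So $\sigma'$ agrees with its closure on $Y_1$, and is in particular atomwise conservative over $Y_1$. Apply Lemma~\ref{l:elim} to $\sigma'$ and $F\cap Y_1\subseteq Y_1$. We obtain $\sigma''$ on $F$ with closure $\cl\sigma|_F$.

For each atom $\beta$ over $F$, choose a set $G_\beta$ attaining the minimum that defines $\sigma''(\beta)$. For each atom $\delta$ over some $G_\beta$, choose a set attaining the minimum that defines $\sigma'(\delta)$. The union $G$ of the latter sets has at most $n_\Sigma$ points, and contains $F$ and every $G_\beta$. The pre-model $\cl{\sigma|_G}$ lies below $\sigma'$ on each $G_\beta$, hence below $\sigma''$ on $F$, hence below $\cl\sigma$ on $F$. The opposite inequality is clear.
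\end{proof}

\begin{theorem}\label{t:gluing}
Let $\sigma$ be an lsc gluing on a compact Hausdorff space $Y=Y_0\sqcup Y_1$. Then
\begin{equation}\label{eq:closure}
\cl\sigma(\alpha)=\min\bigl\{\cl{\sigma|_G}(\alpha)\bigm|\supp\alpha\subseteq G\subseteq Y,\ |G|\leq n_\Sigma\bigr\}.
\end{equation}
Moreover, $\cl\sigma$ is lsc and agrees with $\sigma$ on $Y_1$, and closure preserves directed suprema of lsc gluings.
\end{theorem}

\begin{proof}
Let $R$ have arity $k$. For $\bar x\in Y^k$ and $\bar y\in Y^{n_\Sigma}$, put $\varphi(\bar x,\bar y)=\cl{\sigma|_G}(R(\bar x))$, where $G$ is the set of entries of $(\bar x,\bar y)$. Regard $(\bar x,\bar y)$ as a surjection $p\colon\{1,\dots,k+n_\Sigma\}\to G$. Since $\sigma(y\approx y)=0$ for all $y$, (T3) gives $\cl{p^*\sigma}=p^*\cl{\sigma|_G}$. So $\varphi$ is computed by a closure on a fixed finite set. By (T4), $\varphi$ is lsc and preserves directed suprema in $\sigma$.

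By Lemma~\ref{l:min}, the structure $v(R(\bar x))=\min_{\bar y}\varphi(\bar x,\bar y)$ is lsc and preserves directed suprema in $\sigma$. By Lemma~\ref{l:witness}, $v(\alpha)$ is the minimum of $\cl{\sigma|_G}(\alpha)$ over all finite $G\supseteq\supp\alpha$, and equals the right-hand side of \eqref{eq:closure}. In particular, $\cl\sigma\leq v\leq\sigma$, and $v=\sigma$ on $Y_1$.

Given a finite $F\subseteq Y$, a large enough finite $G\supseteq F$ attains the minimum for all atoms over $F$ at once. Then $v|_F=\cl{\sigma|_G}|_F$. By (T2), $v$ is a pre-model, and so $v=\cl\sigma$.
\end{proof}

\section{Coregularity for compact Hausdorff models}\label{s:regular}

We now transfer (A) and (E) to $\CHT$. Formula \eqref{eq:closure} takes the place of the explicit description of metric pushouts in \cite[Section~4]{AH25}.

\begin{proposition}\label{p:pushout}
Assume \textup{(A)}. In $\CHT$, the pushout of an embedding $A\subseteq X$ along a morphism $f\colon A\to B$ is an embedding.
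\end{proposition}

\begin{proof}
Let $\sigma$ be the structure on $X\sqcup B$ which restricts to $\sigma_X$ and $\sigma_B$, has $\sigma(a\approx f(a))=0$ for $a\in A$, and is $\infty$ elsewhere. It is lsc, since the graph of $f$ is closed. We check that it is a gluing.

Let $\beta$ be an atom whose support meets $X$. Pulling $\sigma_X$ back along a retraction $\supp\beta\to X\cap\supp\beta$ gives a pre-model as required for atomwise conservativity over $X$. For an atom over $B$ we use $\sigma_B$. Next, let $G\subseteq X\sqcup B$ be finite. Form the pushout of $G\cap A\subseteq G\cap X$ along $G\cap A\to(G\cap B)\cup f(G\cap A)$. Its structure pulls back to a pre-model below $\sigma|_G$, which agrees with $\sigma_B$ on $G\cap B$ by (A).

By Theorem~\ref{t:gluing}, $\cl\sigma$ is lsc and restricts to $\sigma_B$. By Remark~\ref{r:colimits}, the pushout is $(X\sqcup B)/\cl\sigma$.
\end{proof}

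\begin{proposition}\label{p:regmono}
Assume \textup{(A)} and \textup{(E)}. The regular monomorphisms of $\CHT$ are the embeddings, and its epimorphisms are the surjective morphisms.
\end{proposition}

\begin{proof}
Let $A\subseteq X$ be an embedding, and form its cokernel pair as above, with $B=X$. Suppose that the two copies of $x\in X$ are identified. By \eqref{eq:closure}, they are already identified in the cokernel pair of $A\cap X'\subseteq X'$, for some submodel $X'\ni x$ with at most $n_\Sigma$ points. By (E), $x\in A$. Thus $A$ is the equaliser of its cokernel pair. In particular, the inclusion of the image of an epimorphism is an epic equaliser, hence an isomorphism. The converse assertions are clear.
\end{proof}

Since $\CHT$ is complete and cocomplete, the two propositions give the result of this section.

\begin{theorem}\label{t:regular}
If \textup{(A)} and \textup{(E)} hold, then $\CHT^\op$ is a regular category.
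\end{theorem}

\section{Barr-coexactness for compact Hausdorff models}\label{s:exact}

Until Theorem~\ref{t:main} we assume (A) and (E). We use the calculus of relations in the regular category $\CHT^\op$, where one may argue with generalised elements, passing to a regular cover to witness an existential quantifier \cite[Chapter~2]{Bor94}.

\begin{notation}
Fix $X\in\CHT$. A corelation on $X$ is encoded by an lsc pre-model $\gamma$ on the space $X\times\{0,1\}$ which lies below $\sigma_X$ on each of the two layers. Inclusion of relations in $\CHT^\op$ is the pointwise order. The identity relation $\Delta$ is the pullback of $\sigma_X$ along the projection to $X$. Thus $\gamma$ is reflexive if and only if $\Delta\leq\gamma$, and in that case $\gamma$ equals $\sigma_X$ on each layer. We write $\gamma\cap\gamma'$ for the intersection and $\gamma\gamma'$ for the composite of relations.
\end{notation}

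Any structure above $\Delta$ which equals $\sigma_X$ on each layer is a gluing of the two layers, because $\Delta$ is a pre-model.

\begin{lemma}\label{l:continuity}
A non-empty finite intersection of reflexive corelations is the closure of their pointwise minimum. Intersection and composition of reflexive corelations preserve directed suprema, which are computed pointwise.
\end{lemma}

\begin{proof}
A pointwise supremum of lsc pre-models is an lsc pre-model. The pointwise minimum of finitely many reflexive corelations is an lsc gluing. So the assertions about intersections follow from Theorem~\ref{t:gluing}.

To compose $\gamma$ and $\gamma'$, place them on two disjoint copies $Y_0$ and $Y_1$ of $X\times\{0,1\}$. Let $\approx$ hold between $(x,1)\in Y_0$ and $(x,0)\in Y_1$, and let all other values be $\infty$. This structure $\sigma$ is lsc, and it is atomwise conservative over $Y_0$ as in Proposition~\ref{p:pushout}. Consider the retraction onto $Y_1$ which sends $(x,i)\in Y_0$ to $(x,0)\in Y_1$. By reflexivity, the pullback of $\gamma'$ along it lies below $\sigma$. Hence $\sigma$ is a gluing. By Remark~\ref{r:colimits}, the composite is the restriction of $\cl\sigma$ to the two outer layers, and Theorem~\ref{t:gluing} applies again.
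\end{proof}

Consequently, the equivalence corelations on $X$ are closed under directed suprema, and they form a lattice with joins $\varphi\vee\psi=\sup_m(\varphi\psi)^m$. The next lemma is the near-unanimity property.

\begin{lemma}\label{l:nu}
In $\CHT^\op$, let $D$ be a subobject of a product $X_0\times\dots\times X_r$, and let $p$ be a generalised element of that product. Suppose that, for every $i$, some element of $D$ agrees with $p$ outside the coordinate $i$. Then $p$ belongs to $D$.
\end{lemma}

\begin{proof}
Dually, $D$ is an lsc pre-model $\delta$ on $X_0\sqcup\dots\sqcup X_r$, and $p$ is a map from this space to some $Z\in\CHT$. It belongs to $D$ if and only if $p^*\sigma_Z\leq\delta$. An atom has at most $r$ entries, so it misses some $X_i$. The hypothesis for this $i$ gives the inequality at that atom.
\end{proof}

\begin{proposition}\label{p:distributive}
The lattice of equivalence corelations on $X$ is distributive.
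\end{proposition}

\begin{proof}
Let $\theta,\varphi,\psi$ be equivalence relations on $X$ in $\CHT^\op$, and put $\lambda=(\theta\cap\varphi)\vee(\theta\cap\psi)$. We must show that $\theta\cap(\varphi\vee\psi)\leq\lambda$. By Lemma~\ref{l:continuity}, it suffices to prove $a\mathrel\lambda c$ whenever
\[
a\mathrel\theta c\qquad\text{and}\qquad a=b_0\mathrel{\rho_1}b_1\mathrel{\rho_2}\cdots\mathrel{\rho_m}b_m=c,\quad\text{with }\rho_j\in\{\varphi,\psi\}.
\]

Define a subobject $D$ of $X\times(X^{m+1})^{r-1}\times X$ as follows. A tuple $(p_0,\dots,p_r)$, where $p_i=(p_{i,0},\dots,p_{i,m})$ for $0<i<r$, belongs to $D$ if there exist $v_{i,j}$, for $0<i<r$ and $0\leq j\leq m$, such that
\[
v_{1,0}=p_0,\quad v_{r-1,m}=p_r,\quad v_{i,m}=v_{i+1,0},\quad v_{i,j-1}\mathrel{\rho_j}v_{i,j},\quad v_{i,j}\mathrel\theta p_{i,j}
\]
whenever the indices are in range. Let $p$ be the tuple with $p_0=a$, all $p_{i,j}=a$, and $p_r=c$.

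If $p_0$ is changed to $c$, we obtain an element of $D$, with all $v_{i,j}=c$. If $p_r$ is changed to $a$, we take all $v_{i,j}=a$. If $p_i$ is changed to $(b_0,\dots,b_m)$ for some $0<i<r$, we take $v_{i,j}=b_j$, with the earlier rows constantly $a$ and the later rows constantly $c$.

By Lemma~\ref{l:nu}, $p$ belongs to $D$. Its witnesses $v_{i,j}$ form a chain of $\varphi$-steps and $\psi$-steps from $a$ to $c$, and all of them are $\theta$-related to $a$. Therefore $a\mathrel\lambda c$.
\end{proof}

\begin{theorem}\label{t:effective}
If \textup{(P)} holds too, then every equivalence corelation in $\CHT$ is effective.
\end{theorem}

\begin{proof}
Let $\theta$ be an equivalence corelation on $X$, which we may assume to be non-empty. For a closed $U\subseteq X$, let $\eta_U$ be the cokernel pair of $U\subseteq X$. It is the closure of the gluing $\sigma_U$ which is $\sigma_X$ on each layer, makes $(x,0)\approx(x,1)$ hold for $x\in U$, and is $\infty$ elsewhere. Note that $\eta_U$ increases as $U$ shrinks. Put $\theta_U=\theta\vee\eta_U$ and
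\[
A=\{x\in X\mid (x,0)\approx(x,1)\text{ holds in }\theta\}.
\]
Clearly $\theta\leq\eta_A$. We prove $\eta_A\leq\theta$ in three steps.

\emph{Points.} Let $y\in X$. In $\CHT^\op$, the relation $\theta_{\{y\}}$ contains the kernel pair $\eta_{\{y\}}$ of the regular epimorphism from $X$ to $\{y\}$. It is therefore the inverse image of an equivalence relation on $\{y\}$. By (P), it equals $\eta_{\{y\}}$ or the largest relation $\eta_\varnothing$. In the first case $\theta\leq\eta_{\{y\}}$, so $y\in A$. In both cases
\begin{equation}\label{eq:points}
\eta_A\leq\theta_{\{y\}}.
\end{equation}

\emph{Neighbourhoods.} Let $U$ range over the closed neighbourhoods of $y$. Then $\sigma_{\{y\}}$ is the directed supremum of the $\sigma_U$, so $\eta_{\{y\}}=\sup_U\eta_U$ by Theorem~\ref{t:gluing}. Since $\sup_U\theta_U$ is an equivalence corelation above $\theta$ and $\eta_{\{y\}}$, we get
\begin{equation}\label{eq:nbhd}
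\theta_{\{y\}}=\sup_U\theta_U.
\end{equation}

\emph{Covers.} Let $\mathcal U$ be a finite closed cover of $X$. By (T3), $\bigcap_{U\in\mathcal U}\eta_U=\Delta$. Proposition~\ref{p:distributive} gives $\bigcap_{U\in\mathcal U}\theta_U=\theta$. In other words, the pointwise minimum $\tau_{\mathcal U}$ of the $\theta_U$ has closure $\theta$. The lsc gluings $\tau_{\mathcal U}$ increase under refinement of covers, so they form a directed family. By Theorem~\ref{t:gluing}, their supremum $\tau$ also has closure $\theta$.

Let $\alpha$ be an atom and $t<\eta_A(\alpha)$. By \eqref{eq:points} and \eqref{eq:nbhd}, every point has a closed neighbourhood $U$ with $\theta_U(\alpha)>t$. Finitely many of these cover $X$, so $\tau(\alpha)>t$. Hence $\eta_A\leq\tau$, and therefore $\eta_A\leq\cl\tau=\theta$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{t:main}
For every theory $\T$, the following are equivalent.
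\begin{enumerate}[label=\textup{(\roman*)}]
\item $\CHT$ is Barr-coexact and its epimorphisms are surjective.
\item $\Fin$ is Barr-coexact and its epimorphisms are surjective.
\item Conditions \textup{(A)}, \textup{(E)} and \textup{(P)} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (i) implies (ii), because $\Fin$ is a full subcategory closed under finite limits and finite colimits.

Assume (ii). Factor an embedding as an epimorphism followed by a regular monomorphism. The first factor is a surjective embedding, hence an isomorphism. So the embeddings are the regular monomorphisms, which gives (E) and (A). An equivalence corelation on a one-point model is the cokernel pair of one of its two submodels, which gives (P).

Finally, (iii) implies (i) by Proposition~\ref{p:regmono} and Theorems~\ref{t:regular} and~\ref{t:effective}.
\end{proof}

\begin{theorem}\label{t:decide}
There is an algorithm which, given finitely many universal Horn sentences in a finite signature of ordinary relations, decides whether the conditions of Theorem~\ref{t:main} hold.
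\end{theorem}

\begin{proof}
Let $w\geq r$ bound the number of variables in the axioms, including those expressing (T3). Put $k=w+n_\Sigma N(w)$ and $m=2k+rN(k)$. Closures of finite structures are computable. We can therefore check (P), and we can check (A) and (E) for the embeddings and spans whose objects have at most $m$ points. We show that these instances imply all the others.

Given a span of finite models, let $\sigma$ be the structure on $X\sqcup B$ from Proposition~\ref{p:pushout}. If $|G|\leq k$, then $\sigma|_G$ is a gluing, since the verification uses (A) only for models with at most $2k$ points. Lemma~\ref{l:witness} holds for $\sigma|_G$, since its proof applies Lemma~\ref{l:cut} only to sets with at most $k+rN(k)$ points.

Define $v$ by the right-hand side of \eqref{eq:closure}. Given $F$ with at most $w$ points, choose $G\supseteq F$ with at most $k$ points which contains a minimising set for each atom over $F$. Lemma~\ref{l:witness} gives $v|_F=\cl{\sigma|_G}|_F$. Hence $v$ satisfies all the axioms. It is thus a pre-model below $\sigma$ which agrees with $\sigma$ on $B$, and so $B$ embeds in the pushout. This proves (A). The proof of Proposition~\ref{p:regmono} now derives (E) from its instances with at most $n_\Sigma$ points.
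\end{proof}

Condition (A) is stronger than the amalgamation property, whose decidability for Horn sentences is asked about in \cite{BRS21}. Our argument needs pushouts along non-injective maps and does not address that question.

The next two examples mark the limits of Theorem~\ref{t:main}.

\begin{example}[Compactness is needed]\label{e:posets}
Finite posets satisfy (A), (E) and (P); see Section~\ref{s:cases}. In the category of all posets, order $\mathbb Q\times\{0,1\}$ as usual on each layer, and by $(x,i)\leq(y,1-i)$ when $x<y$. Since $\mathbb Q$ is densely ordered, this is an equivalence corelation. Its equaliser is empty, so it is not effective.
\end{example}

\begin{example}[The condition on epimorphisms is needed]\label{e:epis}
Let $\T$ say that a binary relation is the graph of a partial function $f$, and that a unary relation $P$ satisfies $P(x)\Leftrightarrow P(f(x))$ wherever $f(x)$ is defined. Call a submodel \emph{invariant} if it is closed under $f$.

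In $\Fin$, the pushout of an invariant $A\subseteq X$ along $A\to B$ is $B\sqcup(X\setminus A)$, where a point whose forward orbit reaches $B$ takes its value of $P$ from there. It contains $B$ as an invariant submodel. So the regular monomorphisms are the invariant submodels, and pushouts preserve them. For a reflexive corelation $X+X\to S$, the retraction $S\to X$ shows that both copies of $X$ are invariant submodels of $S$. Their union is then all of $S$, and $S$ is their pushout over their intersection. Hence $\Fin$ is Barr-coexact.

Now let $X=\mathbb N\cup\{\infty\}$ be the one-point compactification, with $f(j+1)=j$, $f(\infty)=\infty$ and $P=\varnothing$. The inclusion of $A=\{0,\infty\}$ is a regular monomorphism of $\CHT$. Let $B$ be $A$ with $P=\{0\}$. In the pushout, $P$ holds on $\mathbb N$ and hence at $\infty$, so $B$ is not embedded. Thus $\CHT$ is not even coregular.
\end{example}

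\section{From Barr-coexactness to varieties}\label{s:variety}

To obtain a variety we need injective objects. Call a model $I$ \emph{finitely injective} if, for every embedding $A\subseteq X$ of finite models, each morphism $A\to I$ extends to $X$. We describe a class of models for which this already gives continuous extensions.

\begin{definition}[Graded model]
Let $Q$ be a finite set with a function $\deg\colon Q\to\{1,2,\dots\}$, and let $0<c<\infty$. A \emph{graded form} in the variables $u_1,\dots,u_k\in[0,c]^Q$ is an expression
\[
u_i(q)-\sum_{j=1}^pu_{i_j}(q_j),\qquad\text{where }p\geq0\text{ and }\sum_{j=1}^p\deg q_j\leq\deg q.
\]
An object $I$ of $\CHT$ is \emph{graded} if, for some such $Q$ and $c$,
\begin{enumerate}
\item $I$ is the subspace of $[0,c]^Q$ on which finitely many given graded forms in one variable are at most $0$;
\item for each symbol $R$ other than $\approx$, there is a finite set $\Lambda_R$ of graded forms such that $\sigma_I(R(\bar u))$ is the least $t\in V_R$ with $\ell(\bar u)\leq t$ for all $\ell\in\Lambda_R$.
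\end{enumerate}
\end{definition}

Fix a finitely injective graded model $I$ and an object $X$ of $\CHT$, and put $W=X\times Q$. A map $h\colon X\to I$ with $h^*\sigma_I\leq\sigma_X$ is the same as a function $h\colon W\to[0,c]$ which satisfies a system of inequalities
\begin{equation}\label{eq:system}
h(w_0)\leq h(w_1)+\dots+h(w_p)+t.
\end{equation}
There is one inequality for each form in $\Lambda_R$ and each atom $R(\bar x)$, with $t=\sigma_X(R(\bar x))$. There is also one for each form in (1) and each point of $X$, with $t=0$. We call such a function a \emph{solution}. The morphisms $X\to I$ are the continuous solutions.

Solutions include $0$ and are closed under suprema, convex combinations and pointwise limits. Moreover, if $h\leq h'$ are solutions and $\varepsilon>0$, then
\begin{equation}\label{eq:mixer}
\min\{h',h+\varepsilon\}\text{ is a solution.}
\end{equation}
Indeed, if this minimum equals $h'$ at all of $w_1,\dots,w_p$, we use \eqref{eq:system} for $h'$. Otherwise it equals $h+\varepsilon$ at one of them and is at least $h$ at the others, and we use \eqref{eq:system} for $h$.

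For $u\colon W\to[0,c]$, let $u^\circ$ be the largest solution below $u$.

\begin{lemma}\label{l:largest}
The operation $u\mapsto u^\circ$ preserves lsc functions and their directed suprema.
\end{lemma}

\begin{proof}
A \emph{derivation} of $w\in W$ is a finite tree labelled in $W$, with root labelled $w$. Each node is either a leaf declared to be an \emph{input}, or comes with an inequality \eqref{eq:system} in which $w_0$ is its label and $w_1,\dots,w_p$ are the labels of its children. The \emph{cost} is the sum of the values of $u$ at the inputs and of all the constants $t$. The infimum of the costs of derivations is a solution below $u$ which bounds all such solutions. So it equals $u^\circ$.

Let $D$ be the largest degree. By the grading, a derivation has at most $D$ inputs. Given a derivation of $w$, let $F\subseteq X$ consist of the points at its root and its inputs, so that $|F|\leq D+1$. Let $h$ be the largest solution below $u$ for the finite model $F$. By finite injectivity, $h$ extends to a solution on a finite submodel containing all the atoms used in the derivation. Hence $h(w)$ is at most the cost of the derivation.

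On the other hand, $h(w)$ is the infimum of the costs of derivations within $F$. Since costs are non-negative, it suffices to use those in which no label repeats along a branch. It follows that $u^\circ$ is computed by derivations of height at most $k=(D+1)|Q|$.

In other words, $u^\circ=\Phi^ku$, where $\Phi u(w)$ is the infimum of $u(w)$ and of the numbers $u(w_1)+\dots+u(w_p)+t$ over all inequalities \eqref{eq:system} with $w_0=w$. There are finitely many forms, so $\Phi$ preserves lsc functions and their directed suprema by Lemma~\ref{l:min}.
\end{proof}

For a continuous $b\colon W\to[0,c]$ and an lsc $g\colon W\to[0,c]$, write $b\ll g$ if $b<g$ on the closure of $\{b>0\}$. The functions $b\ll g$ form a directed set. Its supremum is $g$, because $\max\{u-\varepsilon,0\}\ll g$ for every continuous $u\leq g$ and every $\varepsilon>0$. By compactness, if $b\ll\sup_ig_i$ for a directed family of lsc functions, then $b\ll g_i$ for some $i$.

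\begin{lemma}\label{l:urysohn}
If $g$ is an lsc solution and $b\ll g$, then there is a continuous solution $h$ with $b\leq h\leq g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:largest}, $g=g^\circ=\sup_{u\ll g}u^\circ$. So there is a continuous $u$ with $b\ll u^\circ$ and $u\ll g$. We iterate this interpolation as in Urysohn's lemma, starting with $u_0=b$ and $u_1=u$. We obtain continuous functions $u_s$, for dyadic $s\in[0,1]$, such that $u_s\ll u_t^\circ\leq u_t$ whenever $s<t$.

The average $2^{-m}\sum_{j=1}^{2^m}u_{j/2^m}^\circ$ is a solution. It lies between the lower and the upper Riemann sum of the monotone function $s\mapsto u_s$ for the partition of mesh $2^{-m}$. These sums are continuous, they are nested as $m$ grows, and they differ by at most $c2^{-m}$. Hence the averages converge uniformly to a continuous solution between $b$ and $g$.
\end{proof}

\begin{theorem}[Extension theorem]\label{t:tietze}
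A finitely injective graded model is injective with respect to all embeddings in $\CHT$.
\end{theorem}

\begin{proof}
Let $A\subseteq X$ be closed and let $f\colon A\to I$ be a morphism. Let $u$ be the lsc function which is $f$ on $A\times Q$ and $c$ elsewhere, and put $g=u^\circ$. Any derivation takes place in a finite submodel $G$, and $f|_{A\cap G}$ extends to a solution on $G$, necessarily below $u$. So a derivation of $w\in A\times Q$ costs at least $f(w)$. Thus $g=f$ on $A\times Q$.

By Lemma~\ref{l:largest}, $g$ is lsc. By Dini's theorem, the functions $b\ll g$ converge to $f$ uniformly on $A\times Q$. Lemma~\ref{l:urysohn} therefore gives continuous solutions $k_m$ with $f-2^{-m}\leq k_m\leq f$ on $A\times Q$. Put
\[
h_0=k_0,\qquad h_{m+1}=\min\bigl\{\max\{h_m,k_{m+1}\},\,h_m+2^{-m}\bigr\}.
\]
These are continuous solutions by \eqref{eq:mixer}. By induction, $f-2^{-m}\leq h_m\leq f$ on $A\times Q$. Since $0\leq h_{m+1}-h_m\leq2^{-m}$ everywhere, they converge uniformly to a morphism $X\to I$ extending $f$.
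\end{proof}

Say that a family of models \emph{cogenerates} $X$ if $\sigma_X$ is the supremum of the structures $h^*\sigma_I$, where $h\colon X\to I$ ranges over the morphisms into members of the family.

\begin{theorem}\label{t:variety}
Assume \textup{(E)} and \textup{(P)}, and suppose that a countable family $(I_j)$ of finitely injective graded models cogenerates every finite model. Then $\CHT^\op$ is equivalent to a variety with operations of at most countable arity.
\end{theorem}

\begin{proof}
Given finite models $A\subseteq X$ and a morphism $A\to B$ in $\Fin$, every morphism $B\to I_j$ extends to the pushout. Hence (A) holds. By Theorem~\ref{t:main} and Proposition~\ref{p:regmono}, $\CHT$ is Barr-coexact and its regular monomorphisms are the embeddings.

By Theorem~\ref{t:tietze}, $I=\prod_jI_j$ is regular injective. Extending morphisms from the supports of atoms, we see that $(I_j)$ cogenerates every $X\in\CHT$. A morphism $X\to I_j$ lifts to $I$, with $0$ in the other coordinates. So $X\to I^{\hom(X,I)}$ is an embedding, and $I$ is a regular cogenerator.

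By \cite[Theorem~4.4.5]{Bor94}, $\CHT^\op$ is a variety whose operations are the morphisms from powers of $I$ to $I$. Each of these depends on countably many coordinates, since $I$ is compact and metrisable.
\end{proof}

In view of Theorem~\ref{t:main}, one might expect that any injective cogenerator of $\Fin$ would do in place of the graded models. This is false. Let $\T$ be the theory of graphs in which a vertex with a loop is adjacent to every vertex:
\[
E(x,y)\Rightarrow E(y,x),\qquad E(x,x)\Rightarrow E(x,y).
\]

\begin{theorem}\label{t:graphs}
For this theory, $\Fin$ has a regular injective regular cogenerator, and $\CHT$ is Barr-coexact with surjective epimorphisms. However, in a regular injective object of $\CHT$ every vertex has a loop. Consequently, $\CHT^\op$ is not equivalent to any variety, even a many-sorted and infinitary one.
\end{theorem}

\begin{proof}
Let $M=\{v,0,1\}$, with all pairs adjacent except $(v,v)$. It is finitely injective: send new vertices to $0$. Non-adjacent vertices $x,y$, possibly equal, have no loops, so we may send them to $v$ and everything else to $0$. Every map into $\{0,1\}$ is a morphism. Thus $M$ cogenerates the finite models, and (A) and (E) hold. In a reflexive corelation on one vertex, the two copies are adjacent if and only if the vertex has a loop. The corelation is therefore determined by whether it identifies them, which gives (P). So Theorem~\ref{t:main} applies.

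Let $I$ be regular injective in $\CHT$, and let $L$ be its closed set of vertices with a loop. It is non-empty, since the one-vertex model with a loop maps to $I$. Let $K$ be the Vietoris space of non-empty closed subsets of $I$. For $S\in K$, let $S^\perp\in K$ be the set of vertices adjacent to all elements of $S$. Note that $L\subseteq S^\perp$ and $L^\perp=I$.

We first show that $S\mapsto S^\perp$ is continuous. The set $\{(S,y)\mid y\in S^\perp\}$ is closed, because $E$ is. This gives upper semicontinuity. For lower semicontinuity, let $y\in S^\perp$. Consider the bipartite graph on $I\sqcup K$ whose only edges join $x\in I$ to $S'\in K$ when $x\in S'$. It has no loops, so it belongs to $\CHT$. The identity on $I$, together with $S\mapsto y$, is a morphism from its submodel $I\sqcup\{S\}$ to $I$. An extension gives a continuous $s\colon K\to I$ with $s(S)=y$ and $s(S')\in(S')^\perp$ for all $S'$, as required.

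For $S\in K$, let $P_S$ be the weak*-compact set of Radon probability measures on $I$ supported in $S$. We identify points with Dirac measures. Make $P_I$ a model by declaring two measures adjacent when one of them lies in $P_L$. The identity map from its submodel of Dirac measures to $I$ is a morphism. It extends to a continuous retraction $\rho\colon P_I\to I$ with $\rho(P_L)=L$.

Let $\mathcal C$ be the compact Vietoris space of non-empty closed convex subsets of $P_I$. Support functions identify it with a convex subset of the locally convex space $\mathbb R^{C(I)}$. The support function of $P_S$ is $\varphi\mapsto\max_S\varphi$, so $S\mapsto P_S$ is continuous. By the Schauder--Tychonoff theorem, the continuous map
\[
\mathcal C\longrightarrow\mathcal C,\qquad C\longmapsto P_{\rho(C)^\perp}
\]
has a fixed point $C$. Put $S=\rho(C)$. Since $S^\perp\subseteq C$ and $\rho$ is a retraction, we have $S^\perp\subseteq S$. So every vertex of $S^\perp$ has a loop, that is, $S^\perp=L$. It follows that $C=P_L$ and $S=L$. Therefore $L=S^\perp=L^\perp=I$.

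In particular, a single vertex without a loop embeds in no regular injective object. In a variety, by contrast, every object is a regular quotient of a regular projective one.
\end{proof}

We leave open the exact boundary between Theorems~\ref{t:variety} and~\ref{t:graphs}.

\begin{question}
For a finite set $\T$ of relational Horn sentences satisfying \textup{(A)}, \textup{(E)} and \textup{(P)}, is it decidable whether $\CHT^\op$ is a variety?
\end{question}

\section{The metric, the ordered and some higher-arity cases}\label{s:cases}

We close with applications of Theorem~\ref{t:variety}. All the verifications take place on finite sets. A minimum over the empty set is $\infty$.

\begin{example}[Metrics and orders]
For Lawvere metrics, take $I_c=[0,c]$ for $c=1,2,\dots$, with $d$ given by the single form $u_2-u_1$. A morphism $f\colon A\to I_c$ extends by
\[
x\longmapsto\min\Bigl\{c,\ \min_{a\in A}\bigl(f(a)+d(a,x)\bigr)\Bigr\},
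\]
and the morphisms $\min\{c,d(a,-)\}$ show that the $I_c$ cogenerate. In the cokernel pair of $A\subseteq X$, the two copies of $x$ are at distance $\min_{a\in A}(d(x,a)+d(a,x))$, which gives (E). A symmetric corelation on a point is a distance $t$, and it is transitive if and only if $t+t=t$, which gives (P).

This recovers the coexactness theorem of \cite{AH25} and the variety theorem of \cite{AH26}. With $V_d=\{0,\infty\}$, the same lines give the variety theorem of \cite{Abb19,AR20}. For ultrametrics every $t$ is transitive, so (P) fails.
\end{example}

\begin{theorem}
For any finite signature of ordinary relations, the category of compact Hausdorff spaces equipped with closed relations of that signature is dually equivalent to a variety with operations of at most countable arity.
\end{theorem}

\begin{proof}
Here $\T$ has no axioms besides (T3), and finite pushouts are formed on underlying sets. This gives (E). If a reflexive corelation on a point does not identify the two copies, then in its square no relation holds on a tuple involving both. This gives (P).

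For a symbol $R$ of arity $k$, let $Q=\{1,\dots,k\}$, with $\deg1=k$ and all other degrees equal to $1$. Let $I_R=[0,1]^Q$, with the single form $u_1(1)-\sum_{j=2}^ku_j(j)$ for $R$ and no forms for the other symbols. It is finitely injective: send new points to $(0,1,\dots,1)$. If $R(a_1,\dots,a_k)$ fails in a finite model, let $h(x)(1)$ be the truth value of $x=a_1$, and $h(x)(j)$ that of $x\neq a_j$ for $j\geq2$, with $1$ for true. The form is positive only at the tuple $\bar a$, so $h$ is a morphism and $R(h\bar a)$ fails. Together with $[0,1]$, taken with no forms, the $I_R$ therefore cogenerate the finite models.
\end{proof}

The case without relations is the theorem of \cite{Dus69}.

Our last example is real-valued and of higher arity. Fix $k\geq2$. A \emph{$k$-diversity} on $X$ assigns a number $\delta(F)\in[0,\infty]$ to each non-empty $F\subseteq X$ with at most $k$ points. We require that $\delta(F)=0$ if and only if $F$ is a singleton, and that
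\begin{equation}\label{eq:diversity}
\delta(F)\leq\delta(F_1)+\dots+\delta(F_m)
\end{equation}
whenever $F_1,\dots,F_m$ cover $F$ and have a connected intersection graph. These are the diversities of Bryant and Tupper \cite{BT12}, restricted to sets of at most $k$ points and with infinite values allowed. They are the models of a theory with one $k$-ary symbol, in whose pre-models $x\approx y$ means $\delta(\{x,y\})=0$. Closure on a finite set is a minimum over connected covers, so (T4) holds.

\begin{theorem}
For every $k\geq2$, the category of compact Hausdorff spaces with a lower semicontinuous $k$-diversity is dually equivalent to a variety with operations of at most countable arity.
\end{theorem}

\begin{proof}
Let $Q$ consist of the non-empty subsets of $\{1,\dots,k-1\}$, graded by cardinality. Consider all forms $u_i(S)-\sum_ju_{i_j}(S_j)$, where $S_1,\dots,S_p$ is a partition of $S$. For $c=1,2,\dots$, use those in one variable to define $I_c\subseteq[0,c]^Q$, and those in $k$ variables to define $\delta$ on $I_c$.

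The same forms define $\delta(F)$ for all finite non-empty $F\subseteq I_c$. This function is monotone and vanishes exactly on singletons. If $z\in F\cap F'$, then $\delta(F\cup F')\leq\delta(F)+\delta(F')$. To see this, take a form whose leading variable lies in $F$, say. Let $S'$ be the union of the blocks whose variable lies outside $F$, and, if $S'\neq\varnothing$, add and subtract $z(S')$. Induction gives \eqref{eq:diversity}, so $I_c$ is a graded model.

For finite $A\subseteq X$, a morphism $f\colon A\to I_c$ has the extension
\[
h(x)(S)=\min\Bigl\{c,\ \min\Bigl(\sum_{j=1}^pf(a_j)(S_j)+\delta(\{x,a_1,\dots,a_p\})\Bigr)\Bigr\},
\]
where the inner minimum ranges over the partitions of $S$ and over $a_1,\dots,a_p\in A$. It is a solution by \eqref{eq:diversity}. For $f=0$ it vanishes exactly on $A$, which gives (E).

Given $a_0,\dots,a_{k-1}\in X$, the function $h(x)(S)=\min\{c,\delta(\{x\}\cup\{a_i\mid i\in S\})\}$ is also a solution by \eqref{eq:diversity}. The form $h(a_0)(\{1,\dots,k-1\})-\sum_{i\geq1}h(a_i)(\{i\})$ has the value $\min\{c,\delta(\{a_0,\dots,a_{k-1}\})\}$. Hence the $I_c$ cogenerate the finite models. Finally, (P) reduces to the equation $t+t=t$, as for metrics.
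\end{proof}

\end{document}
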